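\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oof}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{maintheorem}{Main theorem}

\title{Solution Discovery on Minor-Closed Classes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repairing a placement of $k$ agents in a network often means moving them, one edge at a time, until they form a feasible solution. Fellows et al.\ proved that the resulting discovery variants of \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set} are solvable in time $2^{\Oof(t\log k)}\cdot n^{\Oof(1)}$ on graphs of treewidth $t$, and are \textsf{NP}-complete on planar graphs of bounded degree. This settles their complexity on every minor-closed class. We give a short proof that treats the three problems together. A counting argument shows that the order of the moves can be forgotten. What remains is a question about a sum of finite sets, which a single elimination rule answers.
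\end{abstract}

\section{Introduction}

Suppose that ambulances are stationed at some junctions of a road network, and that a road closure leaves part of the town without an ambulance nearby. The dispatcher has to restore coverage with as little driving as possible. Any covering placement will do, so the destinations and the routes have to be chosen together.

Fellows, Grobler, Megow, Mouawad, Ramamoorthi, Rosamond, Schmand, and Siebertz~\cite{Fellows} formalized such tasks as \emph{solution discovery}. The moves are those of \emph{combinatorial reconfiguration}, but no target is prescribed and only the last placement has to be feasible. The earlier framework of \emph{movement minimization}~\cite{Demaine} asks closely related questions.

\subsection{Solution discovery by token sliding}

A \emph{configuration} in a graph $G$ is a set of vertices, each carrying one token. A \emph{slide} moves one token along an edge to an unoccupied vertex. An instance $(G,S,b)$ of \textsc{Vertex Cover Discovery} (VCD) consists of a graph, a configuration $S$, and a budget $b$. It asks whether at most $b$ slides can turn $S$ into a vertex cover. \textsc{Independent Set Discovery} (ISD) and \textsc{Dominating Set Discovery} (DSD) ask for an independent set and a dominating set instead. Throughout, $n=|V(G)|$, $k=|S|$, and $t$ is the treewidth of $G$.

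\subsection{Our results}

We give a simpler proof of the following theorem of Fellows et al.

\begin{maintheorem}[\cite{Fellows}]
Each of VCD, ISD, and DSD
\begin{enumerate}
\item is \textsf{NP}-complete on planar graphs of bounded degree, and
\item can be solved in time $2^{\Oof(t\log k)}\cdot n^{\Oof(1)}$.
\end{enumerate}
Hence, on a minor-closed class, each problem is polynomial-time solvable if the class has bounded treewidth, and \textsf{NP}-complete otherwise.
\end{maintheorem}

The first part comprises Theorems 3.1, 4.1, and 5.1 of~\cite{Fellows}, where the degree bounds are four, four, and five. We obtain the bound four in all cases. The second part comprises Theorems 3.4, 4.6, and 5.6. It is the substantial half, and our main contribution is its proof. The further results of~\cite{Fellows}, on the parameters $k$ and $b$ and on colorings, are not treated here.

The original proof must say what it means to solve an instance on one side of a separator while tokens enter and leave it. We avoid this by replacing the slide sequence with a multiset of arcs, once and for the whole graph. Each arc then makes an independent choice, the choices are added up, and each vertex inspects its own coordinate of the sum. The algorithm only regroups this sum. It needs no nice tree decomposition, no case distinction by node type, and no notion of a partial slide sequence. The three problems differ only in a one-line test at the vertices.

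\section{Preliminaries}

We write $\mathbb N=\{0,1,2,\ldots\}$, and $\ind_X$ for the indicator function of a set $X$.

\paragraph*{Graphs}
Graphs are finite, simple, and undirected, and $N(v)$ is the set of neighbors of $v$. An edge $\{u,v\}$ gives two \emph{arcs}, $uv$ and $vu$. For a multiset $F$ of arcs, $\inn_F(v)$ and $\out_F(v)$ count the arcs of $F$ that end and start at $v$, with multiplicity.

We use two classical facts. \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Dominating Set} are \textsf{NP}-complete on planar graphs of maximum degree three~\cite{GJ}. A minor-closed class of unbounded treewidth contains all planar graphs~\cite{RS}.

\paragraph*{Treewidth}
A tree decomposition of $G$ whose bags have at most $2t+2$ vertices can be computed in time $2^{\Oof(t)}\cdot n$~\cite{Korhonen}. We use it only to obtain the usual elimination order. Let $G^+$ arise from $G$ by making every bag a clique. Root the decomposition, let $B_v$ be the highest bag containing $v$, and order the vertices by non-increasing depth of $B_v$. Then
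\begin{equation}\label{eq:order}
\text{every later neighbor of $v$ in $G^+$ belongs to $B_v$.}
\end{equation}
Indeed, if a later vertex $u$ shares a bag with $v$, then $B_v$ lies on the path from that bag up to $B_u$, and all bags on this path contain $u$.

\section{Vertex cover, independent set, and dominating set discovery}

\subsection{Related work}

Fellows et al.~\cite{Fellows} use dynamic programming over a nice tree decomposition. A state specifies a number of tokens, a number of slides, the occupied vertices of the bag, and a signed number of tokens passing through each bag vertex. There is a recurrence for each of four node types. The recurrences are given for VCD, and their adaptation to ISD and DSD is left to the reader. Hardness is proved with three different gadgets.

Two later algorithms are more general in other directions. Bousquet et al.~\cite{Bousquet} handle all $\mathsf{MSO}_2$ properties in \textsf{XP} time for treewidth, by adding token movements to the dynamic program behind Courcelle's theorem. Saito et al.~\cite{Saito} solve the three problems in time $n^{\Oof(w)}$ given a clique-width expression with $w$ labels. Their tables describe slide sequences in auxiliary graphs, again over four node types. As clique-width can be exponential in treewidth~\cite{CR}, this does not yield the bound above. The three problems are \textsf{XNLP}-hard for the parameter pathwidth~\cite{Grobler}, so a running time $f(t)\cdot n^{\Oof(1)}$ is unlikely.

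Our ingredients have the following precedents. Lemma~\ref{lem:plan} is a flow version of the description of sliding distance by minimum-weight matchings, due to C\u{a}linescu, Dumitrescu, and Pach~\cite{CDP}. That description is usually proved by letting tokens exchange destinations, see also~\cite{LiuMeng}; we use a count instead. Equation~\eqref{eq:plan} is the state equation known from Petri nets~\cite{Murata}, and Saito et al.\ also keep separate counts of incoming and outgoing moves subject to such an equation. Our algorithm is a form of variable elimination~\cite{BB,Dechter}, and bounded partial sums were combined with treewidth for integer programs by Ganian, Ordyniak, and Ramanujan~\cite{GOR}. For hardness we use the observation, made in~\cite{Saito}, that on connected graphs a large budget turns a discovery problem into its base problem.

\subsection{Notation and definitions}

Fix one of the three problems, and call its feasible sets \emph{solutions}. For $T\subseteq V(G)$ let $D_T(v)=\{\ind_T(u)\mid u\in N(v)\}$. Call a pair $(x,D)$ with $x\in\{0,1\}$ and $D\subseteq\{0,1\}$ \emph{good} if
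\[
\begin{array}{ll}
x=1\text{ or }0\notin D &\quad\text{for VCD},\\
x=0\text{ or }1\notin D &\quad\text{for ISD},\\
x=1\text{ or }1\in D &\quad\text{for DSD}.
\end{array}
\]
Then $T$ is a solution exactly when $(\ind_T(v),D_T(v))$ is good for every vertex $v$.

A \emph{plan} from $S$ to $T$ is a multiset $F$ of arcs such that
\begin{equation}\label{eq:plan}
\ind_T(v)=\ind_S(v)+\inn_F(v)-\out_F(v)\qquad\text{for all }v\in V(G).
\end{equation}

\begin{lemma}\label{lem:plan}
A set $T$ can be reached from $S$ by at most $b$ slides if and only if there is a plan from $S$ to $T$ with at most $b$ arcs. Moreover, a smallest plan $F$ satisfies $\inn_F(v)\le k$ and $\out_F(v)\le k$ for all $v$.
\end{lemma}

\begin{proof}
The slides of a sequence form a plan. Conversely, let $F$ be a plan. Summing~\eqref{eq:plan} over a set $U$ of vertices gives
\begin{equation}\label{eq:cut}
\#\{\text{arcs of $F$ leaving }U\}-\#\{\text{arcs of $F$ entering }U\}=|S\cap U|-|T\cap U|.
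\end{equation}
For $U=V(G)$ we get $|S|=|T|$. If $S=T$, no slide is needed. Otherwise the right-hand side is positive for $U=S$, so some arc $uv\in F$ has $u\in S$ and $v\notin S$. Sliding from $u$ to $v$ is legal, and removing one copy of $uv$ from $F$ leaves a plan from the new configuration to $T$. By induction on $|F|$, we reach $T$ in at most $|F|$ slides.

Deleting a directed cycle, possibly of length two, preserves~\eqref{eq:plan}. So a smallest plan is acyclic, and we can list the vertices so that all its arcs point forward. No arc enters a prefix of this list, and hence at most $k$ arcs leave it, by~\eqref{eq:cut}. The arcs starting at $v$ all leave the prefix that ends with $v$, and the arcs ending at $v$ all leave the prefix that ends just before $v$.
\end{proof}

In particular, a shortest sequence has at most $kn$ slides. Thus we may assume $b\le n^2$, and the three problems are in \textsf{NP}.

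\subsection{Intractability}

For hardness it suffices to make the graph connected and the budget large.

\begin{theorem}\label{thm:hard}
VCD, ISD, and DSD are \textsf{NP}-complete on planar graphs of maximum degree four.
\end{theorem}

\begin{proof}
Let $(G,\kappa)$ be an instance of the base problem, where $G$ is planar of maximum degree three and $\kappa\le |V(G)|$. Pick vertices $r_1,\ldots,r_c$, one from each component. Add a path $p_1,\ldots,p_c$, a leaf $q_i$ at each $p_i$, and the edges $\{p_i,r_i\}$. For \textsc{Dominating Set}, subdivide each edge $\{p_i,r_i\}$ by a vertex $a_i$. The resulting graph $H$ is connected and has maximum degree at most four. It is planar, as all new edges are bridges.

The optimum in $H$ is the optimum in $G$ plus $c$. A vertex cover or dominating set of $G$ extends to $H$ by adding all $p_i$. Conversely, a vertex cover or dominating set of $H$ meets every pair $\{p_i,q_i\}$, and deleting these pairs and replacing any $a_i$ by $r_i$ gives one of $G$. The claim for independent sets follows by complementing vertex covers.

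Let $S$ be any set of $k=\kappa+c$ vertices of $H$, and let $b=|V(H)|^2$. Every $k$-set $T$ can be reached within budget: pair $S$ with $T$, join each pair by a path, and apply Lemma~\ref{lem:plan} to the arcs of these paths. So $(H,S,b)$ is a yes-instance exactly when $H$ has a solution of size $k$. Vertex covers and dominating sets are closed under supersets, and independent sets under subsets, so this holds exactly when $(G,\kappa)$ is a yes-instance.
\end{proof}

\subsection{Tractability}

We let every arc $uv$ choose how often it is used, and guess whether $u$ is occupied in the end. A vertex collects what its arcs have chosen in a \emph{state} $(i,o,C,D)$. The \emph{counters} $i,o\in\{0,\ldots,k,\infty\}$ count arrivals and departures. The sets $C,D\subseteq\{0,1\}$ hold the guesses about the vertex itself and about its neighbors, respectively. A vertex $v$ \emph{accepts} the state if $i$ and $o$ are finite and $x=\ind_S(v)+i-o$ satisfies
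\[
x\in\{0,1\},\qquad C\subseteq\{x\},\qquad (x,D)\text{ is good}.
\]
We add states by adding the counters, where any result above $k$ becomes $\infty$, and taking unions of the sets. This addition is associative and commutative, with zero $(0,0,\emptyset,\emptyset)$. There are $16(k+2)^2=(4k+8)^2$ states.

A \emph{record} on a set $W\subseteq V(G)$ consists of a \emph{cost} in $\mathbb N$ and a state for each vertex of $W$. It is \emph{accepted} if its cost is at most $b$ and every vertex of $W$ accepts its state. Records are added coordinatewise. A \emph{menu} is a finite set of records, and menus are added by
\[
P+Q=\{p+q\mid p\in P,\ q\in Q\}.
\]
The sum of no menus consists of the zero record alone.

For every arc $uv$ we define a menu $P_{uv}$ of records on $V(G)$. For each $j\in\{0,\ldots,k\}$ and $g\in\{0,1\}$, it contains the record with
\[
\text{cost }j,\qquad (0,j,\{g\},\emptyset)\text{ at }u,\qquad (j,0,\emptyset,\{g\})\text{ at }v,\qquad\text{zero elsewhere.}
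\]

\begin{lemma}\label{lem:sum}
$(G,S,b)$ is a yes-instance if and only if the sum of the menus $P_{uv}$ over all arcs contains an accepted record.
\end{lemma}

\begin{proof}
Picking one record from each menu means picking a multiset $F$ with at most $k$ copies of each arc, and a guess $g_{uv}$ for each arc $uv$ of $G$. The sum of these records has cost $|F|$, and its state at $v$ is
\[
\bigl(\inn_F(v),\ \out_F(v),\ \{g_{vu}\mid u\in N(v)\},\ \{g_{uv}\mid u\in N(v)\}\bigr),
\]
with numbers above $k$ read as $\infty$.

Suppose that a solution $T$ can be reached within budget. Pick a smallest plan $F$ from $S$ to $T$ and the guesses $g_{uv}=\ind_T(u)$. By Lemma~\ref{lem:plan}, this is a valid choice, its cost is at most $b$, and all counters are finite. At each $v$ we have $x=\ind_T(v)$, $C\subseteq\{x\}$, and $D=D_T(v)$. So the sum is accepted.

Conversely, suppose that the sum is accepted, and let $T$ be the set of vertices with $x=1$. The counters are finite, hence exact, so $F$ is a plan from $S$ to $T$. By Lemma~\ref{lem:plan}, $T$ can be reached within budget. The conditions $C\subseteq\{x\}$ force $g_{uv}=\ind_T(u)$ for every arc $uv$. Therefore $D=D_T(v)$ at every $v$, and $T$ is a solution.
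\end{proof}

The full sum may be exponentially large, so we evaluate it one vertex at a time. A menu \emph{touches} $v$ if one of its records has a nonzero state at $v$.

\begin{theorem}\label{thm:tw}
VCD, ISD, and DSD can be solved in time $2^{\Oof(t\log k)}\cdot n^{\Oof(1)}$.
\end{theorem}

\begin{proof}
If $k\le1$, we test all possible targets by breadth-first search. Let $k\ge2$. We start with the list of all menus $P_{uv}$ and apply the following rule to each vertex $v$, in the elimination order.
\begin{quote}
Replace the menus that touch $v$ by their sum $Q$. Discard from $Q$ the records whose state at $v$ is not accepted by $v$. Then delete the coordinate $v$ from all records of all menus.
\end{quote}
In the end only costs remain, so every menu is a set of numbers. We answer yes if no menu is empty and their minima add up to at most $b$.

\medskip\noindent\textbf{Correctness.}
Consider one application of the rule, and let $R$ be the sum of the menus that do not touch $v$. For $q\in Q$ and $r\in R$, the records $q+r$ and $q$ have the same state at $v$. Thus $q+r$ is accepted if and only if $q$ is not discarded and $q+r$ is accepted once the coordinate $v$ is deleted. So the rule does not change whether the sum of all menus contains an accepted record. At the start, this property characterizes yes-instances by Lemma~\ref{lem:sum}. At the end, it is what we test.

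\medskip\noindent\textbf{Running time.}
The vertices touched by any one menu always form a clique of $G^+$. This holds at the start. When $v$ is processed, the earlier coordinates are gone, so by~\eqref{eq:order} a menu touching $v$ touches only vertices of $B_v$. The same is then true of any sum of such menus, and $B_v$ is a clique of $G^+$.

No cost exceeds $kn^2$, since each arc contributes at most $k$. Hence every menu, including the partial sums formed while computing $Q$, has at most
\[
L=(kn^2+1)\cdot(4k+8)^{2(2t+2)}
\]
records. At most $n^2+n$ menus ever enter the list, and each is used as a summand at most once. Adding two menus takes at most $L^2$ additions of records, followed by sorting to remove duplicates. As $2\le k\le n$, the total time, including that for the elimination order, is $k^{\Oof(t)}\cdot n^{\Oof(1)}$.
\end{proof}

A minor-closed class of unbounded treewidth contains all planar graphs, so Theorems~\ref{thm:hard} and~\ref{thm:tw} give the last assertion of the main theorem.

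\begin{corollary}
On a minor-closed class, VCD, ISD, and DSD are polynomial-time solvable if the class has bounded treewidth, and \textsf{NP}-complete otherwise.
\end{corollary}

\section{Conclusion and future work}

In this proof, slide sequences are analyzed only in Lemma~\ref{lem:plan}, and treewidth serves only to bound the size of the menus. Two extensions therefore need no further argument. First, the algorithm works for any choice of good pairs, even one that varies from vertex to vertex. This covers, for example, total dominating sets, independent dominating sets, and vertices on which no token may end. Second, a plan within budget has at most $b$ arcs, so the counters and multiplicities can be capped at $\min\{k,b\}$. This gives the running time $(\min\{k,b\}+2)^{\Oof(t)}\cdot n^{\Oof(1)}$.

We have not tried to optimize the constant in the exponent. It would be interesting to determine its best value when a tree decomposition of width $t$ is given.

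\end{document}
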